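\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\PP}{\mathcal{P}}

\title{Planar graphs without cycles of length $4,5,8$ or $4,5,9$\\ are $(10m:3m)$-DP-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinberg's conjecture, that planar graphs with no 4-cycle and no 5-cycle are 3-colorable, is false, and it is natural to ask how close to 3 one can get with multiple colorings. The best ratio in the literature is $7/2$, stated by Wang for ordinary coloring and by Xu and Zhu for DP-coloring. We go below this ratio for three subfamilies. If 8-cycles are also excluded, or if 9-cycles are also excluded, then the graph is $(a,b)$-DP-colorable whenever $a/b\ge 10/3$. If no two triangles share a vertex, then the fractional chromatic number is less than $3.47$. We do not obtain a ratio below $7/2$ for the whole family. We also point out a step in the proof of Xu and Zhu that appears to be unjustified. Our proofs do not depend on their theorem.
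\end{abstract}

\section{Introduction}

Much work on the coloring of planar graphs asks which cycle lengths must be excluded for three colors to suffice. Write $\PP_{k_1,\dots,k_q}$ for the family of planar graphs having no cycle of any of the lengths $k_1,\dots,k_q$. Steinberg's conjecture that all graphs in $\PP_{4,5}$ are 3-colorable was disproved by Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS}. Excluding one more length can restore the conclusion: graphs in $\PP_{4,5,7}$ and in $\PP_{4,5,8}$ are 3-colorable (see \cite{JKSW}). The family $\PP_{4,5,9}$ is one of the few families $\PP_{4,i,j}$ with $4<i<j<10$ for which no such theorem is recorded in \cite{XZ}. Less is known for lists. Graphs in $\PP_{4,5,8,9}$ are 3-choosable \cite{WLC}, and their DP-3-colorability was left open in \cite{LLRYY}.

Multiple coloring measures the distance from 3-colorability more finely. We work with the multiple version \cite{BKZ} of the DP-coloring of Dvo\v{r}\'ak and Postle \cite{DP}.

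\begin{definition}
A \emph{cover} $(L,M)$ of a graph $G$ consists of disjoint sets $L(v)$ of \emph{colors}, one for each vertex, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. Matched colors are called \emph{neighbors}. A \emph{$b$-fold coloring} selects $b$ colors from each $L(v)$ so that no two selected colors are neighbors. The graph is \emph{$(a,b)$-DP-colorable} if every cover with all $|L(v)|=a$ has a $b$-fold coloring.
\end{definition}

An $(a,b)$-DP-colorable graph is $(a,b)$-choosable, and hence $(a,b)$-colorable.

\begin{definition}
The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of the ratios $a/b$ for which $G$ is $(a,b)$-colorable. The \emph{strong fractional DP-chromatic number} $\chi^{**}_{DP}(G)$ is the infimum of the numbers $r$ such that $G$ is $(a,b)$-DP-colorable whenever $a/b\ge r$. The \emph{strong fractional choice number} $ch_f^*(G)$ is defined in the same way from choosability. For a family of graphs, each parameter is the supremum over the family.
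\end{definition}

Thus $\chi_f\le ch_f^*\le\chi^{**}_{DP}$. Dvo\v{r}\'ak and Hu \cite{DH} showed that graphs in $\PP_{4,5}$ are $(11,3)$-choosable. Wang's theorem \cite{Wang}, as quoted in \cite{XZ}, says that they are $(7,2)$-colorable. The main theorem of X.~Xu and Zhu \cite{XZ} says that they are $(7m,2m)$-DP-colorable for all $m$. In the other direction, R.~Xu and Zhu \cite{RXZ} proved $ch_f^*(\PP_{4,5})\ge 3+\frac1{12}$. Our main result lowers the ratio $7/2$ to $10/3$, for all pairs $(a,b)$, at the price of one more excluded length.

\begin{theorem}\label{main}
Let $G\in\PP_{4,5,8}\cup\PP_{4,5,9}$, and let $a,b$ be positive integers with $a/b\ge10/3$. Then $G$ is $(a,b)$-DP-colorable. In particular, $G$ is $(10m,3m)$-DP-colorable for every $m$, and
\[
\chi^{**}_{DP}(\PP_{4,5,8})\le 3+\tfrac13,\qquad \chi^{**}_{DP}(\PP_{4,5,9})\le 3+\tfrac13 .
\]
\end{theorem}

For $\PP_{4,5,9}$ we know of no earlier bound below $7/2$ even on $\chi_f$. Our second result excludes no further cycle length, but concerns only ordinary fractional coloring.

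\begin{theorem}\label{frac}
If $G\in\PP_{4,5}$ and no two triangles of $G$ share a vertex, then $\chi_f(G)\le\frac{16128}{4649}<3.47$.
\end{theorem}

Rolek and Scemama \cite{RS} announced a bound on $\chi_f$ for this last family. We have seen neither their constant nor their proof, so we make no claim of priority for Theorem~\ref{frac}.

Both theorems are partial improvements of \cite{XZ}, since neither covers all of $\PP_{4,5}$. The natural route to the whole family would be to reuse the vertex identification of \cite[Lemma~7]{XZ}, but we could not justify that lemma.

In that lemma a vertex $z$ has neighbors $x,u,y,v$ in cyclic order, $z$ is deleted, and $x$ is identified with $y$. A new 5-cycle comes from a 7-cycle through $xzy$. The proof asserts that this 7-cycle avoids $u$ and $v$, because there are no 4- or 5-cycles. Suppose, however, that $xuz$ is a triangle and that $uzy$ lies on a 6-face, as happens everywhere in the trihexagonal tiling. The two faces together are bounded by a non-separating 7-cycle through $u$. Unless another vertex of this cycle is deleted, the identification does create a 5-cycle. This situation is not excluded in \cite[Lemma~12]{XZ}, where the 4-vertex may lie in two triangles. We do not suggest that the theorem of \cite{XZ} is false, but we have not found a repair. No vertices are identified in our proofs.

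We use the following terminology. A \emph{$k$-vertex} has degree $k$, and a \emph{$k$-face} has length $k$. We write $k^+$ for ``at least $k$''. A triangle of a plane graph is \emph{separating} if there are vertices both inside and outside it. An \emph{outer neighbor} of a triangle is a vertex off the triangle that is adjacent to one of its vertices.

\section{An unavoidable set of configurations}

Theorem~\ref{main} is deduced from a structural statement, in which all degrees are taken in $G$.

\begin{theorem}\label{struct}
Every non-empty graph $G\in\PP_{4,5,8}\cup\PP_{4,5,9}$ contains one of the following.
\begin{enumerate}[label={\rm(C\arabic*)},start=0]
\item A vertex of degree at most $2$.
\item An induced path of five $3$-vertices.
\item An induced tree formed by three paths $vp_iq_i$ $(i=1,2,3)$ meeting only in $v$, where $v$ is a $4$-vertex and all $p_i,q_i$ are $3$-vertices.
\item A triangle of $3$-vertices, at least two of whose outer neighbors are $3$-vertices.
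\item A triangle with degrees $3,3,4$, whose $4$-vertex lies in no other triangle, and at least three of whose four outer neighbors are $3$-vertices.
\end{enumerate}
\end{theorem}

Section~\ref{small} colors some small graphs, and Section~\ref{red} uses them to derive Theorem~\ref{main} from Theorem~\ref{struct}. Sections~\ref{prep} and~\ref{dis} prove Theorem~\ref{struct} by discharging. This plan is that of \cite{DH,XZ}, where related small configurations are colored at the ratios $11/3$ and $7/2$. Section~\ref{disjoint} proves Theorem~\ref{frac} and is independent of the rest.

\section{Multiple DP-coloring of spiders and triangles}\label{small}

Fix $b\ge1$ and put $s=\lceil b/3\rceil$, so that $s\le b\le 3s$.

\begin{lemma}\label{sets}
Let $\beta\ge\sigma\ge0$ be integers. Let $X$ be a set with $|X|\ge2\beta+\sigma$, and let $S_1,S_2,S_3\subseteq X$ have size at most $\beta$. Then some $3\sigma$-subset of $X$ meets each $S_i$ in at most $\sigma$ elements.
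\end{lemma}

\begin{proof}
We use induction on $\sigma$, the case $\sigma=0$ being trivial. Let $\sigma\ge1$. As $3\beta<2|X|$, some $p\in X$ lies in at most one $S_i$. Let $Y$ consist of the elements other than $p$ that share no $S_i$ with $p$. Either $|Y|\ge\beta+1$ and at most two of the sets meet $Y$, or $|Y|\ge2\beta$. In both cases $|Y|>\beta$ and some $q\in Y$ lies in at most one $S_i$. So some $r\in Y-\{q\}$ shares no $S_i$ with $q$. The set $W=\{p,q,r\}$ meets each $S_i$ at most once.

Remove one element from each non-empty $S_i$, choosing its element in $W$ if there is one. Apply the induction hypothesis to the resulting subsets of $X-W$, with parameters $\beta-1$ and $\sigma-1$, and add $W$ to the set obtained.
\end{proof}

In the next two lemmas every leaf has exactly $b+s$ colors. Suppose that $v$ is adjacent to exactly one leaf. Call a color of $v$ \emph{safe} if it has no neighbor at that leaf. At most $b+s$ colors of $v$ are unsafe. If at least $b-s$ of the $b$ colors selected at $v$ are safe, then the leaf can be colored afterwards.

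\begin{lemma}\label{spider}
Let $H$ consist of two or three paths $vp_iq_i$ meeting only in $v$. Every cover of $H$ with $|L(v)|=|L(p_i)|=2b+s$ and $|L(q_i)|=b+s$ has a $b$-fold coloring.
\end{lemma}

\begin{proof}
Choose a set $P_i$ of $b$ safe colors of $p_i$, and let $S_i$ be the set of their neighbors in $L(v)$. By Lemma~\ref{sets} and $3s\ge b$, we can give $v$ a set of $b$ colors meeting each $S_i$ at most $s$ times. At least $b+s$ colors of $p_i$ remain available, and at least $b-s$ of them are in $P_i$. So $p_i$ and then $q_i$ can be colored.
\end{proof}

\begin{lemma}\label{triangle}
Let $H$ be a triangle $uxy$ with some leaves attached. Consider a cover in which every leaf has $b+s$ colors. Suppose that $u$ has one leaf and $3b+s$ colors, and that one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item $x$ has one leaf and $3b+s$ colors, and $y$ has at most one leaf and $2b+s$ colors.
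\item $x$ has no leaf and $2b+s$ colors, and $y$ has two leaves and $3b+s$ colors.
\end{enumerate}
Then the cover has a $b$-fold coloring.
\end{lemma}

\begin{proof}
Fix a set $P$ of $2b$ safe colors of $u$. Call a color of $x$ or $y$ \emph{harmless} if it has no neighbor in $P$. It suffices to color $x$, $y$ and their leaves so that each of $x,y$ uses at least $s$ harmless colors. Indeed, $u$ then has at least $b+s$ available colors, of which at least $2s\ge b-s$ lie in $P$.

(i) If $y$ has no leaf, regard all its colors as safe. Then $y$ has at least $s$ harmless colors and at least $b$ safe colors. Select $s$ harmless colors and complete them to a $b$-set with safe colors. The vertex $x$ had at least $b+s$ harmless colors and at least $2b$ safe colors, and it loses at most $b$ colors. So it can be colored in the same way.

(ii) Reserve a set $X_0$ of $s$ harmless colors of $x$. Let $Y$ be the set of colors of $y$ with no neighbor in $X_0$. Then $|Y|\ge3b$, so $Y$ contains a set $Y_0$ of $s$ harmless colors. For $i=1,2$, let $C_i$ be the set of colors in $Y$ with a neighbor at the $i$th leaf of $y$. Extend $Y_0$ to a maximal set $R\subseteq Y$ with $|R\cap C_i|\le s$ for both $i$.

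If $|R\cap C_i|<s$ for some $i$, then $R\supseteq Y-C_{3-i}$, and $|R|\ge2b-s\ge b$. Otherwise
\[
|R|=|Y-(C_1\cup C_2)|+2s-|R\cap C_1\cap C_2|\ge |Y|-|C_1|-|C_2|+2s\ge b .
\]
Give $y$ a $b$-subset of $R$ containing $Y_0$, and color its leaves. The vertex $x$ has at least $b+s$ available colors, including all of $X_0$. Give it a $b$-set containing $X_0$.
\end{proof}

\section{Reducible configurations}\label{red}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{struct}]
Since $a$ is an integer, $a\ge3b+s$. Both families are closed under taking subgraphs, so we may use induction on $|V(G)|$. Take a configuration from Theorem~\ref{struct} and let $H$ be the subgraph induced by its vertices. In (C3) and (C4) these are the triangle and exactly two, respectively three, outer neighbors of degree $3$. These outer neighbors are leaves of $H$, because $G$ has no 4-cycle and the 4-vertex in (C4) is in only one triangle.

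Color $G-V(H)$ by induction. A vertex of $H$ with $j$ neighbors outside $H$ keeps at least $(3-j)b+s$ available colors. This settles (C0). After discarding surplus colors, Lemma~\ref{spider} applies to (C1) and (C2), and Lemma~\ref{triangle}(i) applies to (C3). For (C4), use Lemma~\ref{triangle}(i) if the 4-vertex has one leaf in $H$, and Lemma~\ref{triangle}(ii) if it has two.
\end{proof}

\section{Preparations for the proof of Theorem~\ref{struct}}\label{prep}

Suppose that $G$ is a counterexample to Theorem~\ref{struct}. Its minimum degree is at least $3$, so it has a 2-connected end-block $B$ on at least four vertices. Let $v_0$ be the cut vertex of $G$ in $B$, or any vertex of $B$ if there is none. Draw $B$ with $v_0$ on the outer face. We define a plane graph $K$ and its \emph{special} elements.

\begin{itemize}
\item If $B$ has a separating triangle, choose one with minimal interior, and let $K$ be this triangle together with its interior. If $B$ has none but $v_0$ lies in a triangle, let $K=B$, redrawn so that this triangle bounds the outer face. In both cases the outer face of $K$ and its three vertices are special.
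\item Otherwise let $K=B$, and let $v_0$ be the only special element.
\end{itemize}

Then $K$ is a 2-connected induced subgraph of $G$ on at least four vertices, and each of its triangles bounds exactly one face. Non-special vertices have the same degree in $K$ as in $G$. From now on, degrees and faces refer to $K$.

An edge is \emph{triangular} if it lies on a non-special 3-face, and \emph{plain} otherwise. No edge lies in two triangles, and no 2-vertex is incident with a triangular edge. A $6^+$-face is \emph{long}. A non-special 3-vertex is \emph{small}, and all other vertices are \emph{big}. A small vertex on a 3-face is \emph{poor}. (This differs from the use of the word in \cite{XZ}.) A poor vertex has exactly one plain edge. It lies on two long faces, each containing that edge and one of its triangular edges.

As there are no 4- or 5-cycles, a path on five vertices is induced unless two consecutive edges lie in a common triangle. We use this whenever we invoke (C1). In particular, a long face has no five consecutive small vertices. A \emph{run} of a long face is a maximal non-empty sequence of consecutive small vertices on it.

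For a long face $f$, we use the following notation:
\begin{itemize}
\item $\ell$ is its length, and $t$ is its number of triangular edges;
\item $k$ and $n$ are its numbers of big and of poor vertices;
\item $p$ is the number of pairs $(v,e)$, where $e$ is a plain edge of $f$ and $v$ is a big end of $e$.
\end{itemize}
Runs have at most four vertices, and exactly $n$ of the $2t$ ends of triangular edges of $f$ are small. Hence
\begin{equation}\label{basic}
\ell\le5k,\qquad k\ge2,\qquad n\le 2t,\qquad p=2k-2t+n .
\end{equation}

\begin{lemma}\label{lengths}
If a long face has $\ell\le8$, then $K$ has cycles of all the lengths $\ell,\ell+1,\dots,\ell+t$.
\end{lemma}

\begin{proof}
Any chord of the boundary cycle joins vertices at distance $2$ on it. Let $vv'$ be a triangular edge of the face, with 3-face $vv'w$. If $w$ were on the boundary, it would be within distance $2$ of both $v$ and $v'$ along it. Then, say, $v,v',w$ would be consecutive on both faces, and $v'$ would be a 2-vertex with a triangular edge. So $w$ is not on the boundary.

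Any two edges of the face have ends joined by a boundary path of length $2$ or $3$. So different triangular edges have different vertices $w$. We can therefore replace any number of the edges $vv'$ by the paths $vwv'$.
\end{proof}

\begin{lemma}\label{onehex}
Suppose that $K$ has no $9$-cycle. If $uv$ is the plain edge of a poor vertex $u$ and $d(v)\ge3$, then $u$ is on at most one $6$-face.
\end{lemma}

\begin{proof}
Suppose that $u$ is on the faces $uxy$, $uvh_1h_2h_3y$ and $uvg_1g_2g_3x$. As $d(v)\ge3$, we have $h_1\ne g_1$. A 6-cycle has no chord, so $x,g_1$ are not on the first hexagon and $y,h_1$ are not on the second. If $h_3=g_3$, then $uyh_3x$ is a 4-cycle. If $h_2=g_3$, then $uyh_3h_2x$ is a 5-cycle, and the case $g_2=h_3$ is symmetric. If $h_2=g_2$, then $yh_3h_2g_3x$ is a 5-cycle. Hence $vh_1h_2h_3yxg_3g_2g_1$ is a 9-cycle, a contradiction.
\end{proof}

Let $u$ be a poor vertex on a long face $h$, and let $uxy$ be its 3-face, where $uy$ is an edge of $h$. We write $F(h,u)$ for the long face containing the edge $xy$. Looking at the four faces around $y$ gives the following fact.
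\begin{itemize}
\item[$(\ast)$] If $y$ is a non-special 4-vertex whose other edge on $h$ is plain, then its fourth edge $yq$ is plain, and $x,y,q$ are consecutive on $F(h,u)$.
\end{itemize}

\section{Discharging}\label{dis}

Give each vertex $v$ of $K$ the charge $2d(v)-6$, and each face of length $\ell$ the charge $\ell-6$. By Euler's formula the total is $-12$.

\subsection{Rules common to both families}

\noindent\textbf{R1.} Each non-special 3-face takes $1$ from each of its vertices.

\noindent\textbf{R2.} For each plain edge $e$ at a big vertex $v$, the vertex $v$ gives $\frac14$ to each of the two faces containing $e$.

\medskip
After these rules, a non-special 3-face has charge $0$, a poor vertex has $-1$, and any other small vertex has $0$. A long face has $\ell-6+p/4$. A big vertex of degree $d$ on $j$ non-special 3-faces has
\[
2d-6-j-\tfrac12(d-2j)=\tfrac32(d-4).
\]

In the remaining rules, a non-special 4-vertex gives nothing. A non-special $5^+$-vertex gives at most $\frac14$ to each incident face, and $\frac32(d-4)\ge \frac d4$ for $d\ge5$. So all non-special big vertices finish with non-negative charge.

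A special vertex will give at most $\frac12$ to each incident long face. If it has degree $2$, it may also give $\frac12$ to each poor neighbor. If $v_0$ is the only special element, it therefore finishes with at least $-5$. If there are three special vertices, their degrees sum to at least $8$ by 2-connectivity, and one of degree $2$ has no poor neighbor. Each finishes with at least $\frac32(d-4)-\frac12(d-1)=d-\frac{11}2$. Together with the special face they have at least $8-\frac{33}2-3>-12$.

To reach a contradiction, it thus suffices to make the charges of all poor vertices and long faces non-negative.

\subsection{Graphs without 8-cycles}

By Lemma~\ref{lengths}, a 6-face has $t\le1$ and a 7-face has $t=0$. There are no 8-faces.

\medskip
\noindent\textbf{R3.} Each poor vertex takes $\frac12$ from each of its long faces.

\medskip
Poor vertices now have charge $0$. By \eqref{basic} and $n\le\ell-k$, a long face $f$ has charge
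\begin{equation}\label{eight}
\ch^*(f)=\ell-6+\frac p4-\frac n2=\ell-6+\frac{k-t}2-\frac n4,
\qquad\text{and}\qquad \ch^*(f)\ge\frac{\ell+k-12}2+\frac p4 .
\end{equation}
Call $f$ \emph{bad} if $\ch^*(f)<0$. By \eqref{basic} and \eqref{eight}, a bad face $h$ has $\ell=9$, $k=2$, $n=7$ and $p\le1$. So it has one run of three poor vertices and one of four. Plain and triangular edges alternate along each run. Exactly one of the two edges leaving the run of three is therefore plain. Thus $p=1$, $\ch^*(h)=-\frac14$, and both edges of $h$ leaving the run of four are triangular.

Let $y$ be the big vertex incident with a plain edge of $h$. Let $u$ be the vertex next to $y$ in the run of four, and let $uxy$ be its 3-face. The vertex $x$ is big, since otherwise $x$ and this run form (C1).

\medskip
\noindent\textbf{R4.} The bad face $h$ takes $\frac14$ from $y$ if $y$ is special or a $5^+$-vertex, and from $F(h,u)$ otherwise.

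\begin{claim}
Every long face finishes with non-negative charge.
\end{claim}

\begin{proof}
Each bad face receives the $\frac14$ it needs. Consider a face $F=F(h,u)$ that pays. It has the two consecutive big vertices $x,y$, so it is not a 9-face with $k=2$. In particular it is not bad.

By $(\ast)$, the pair $(y,yq)$ is counted by the parameter $p$ of $F$, and this pair determines the payment. If $\ell\ge9$, then $\ell+k\ge12$, and $\ch^*(F)\ge p/4$ covers all payments. Otherwise $F$ is a 6-face whose only triangular edge is $xy$. Then $n=0$ and $\ch^*(F)\ge\frac12$, while $F$ pays at most once for each end of $xy$.
\end{proof}

This proves Theorem~\ref{struct} for $\PP_{4,5,8}$.

\subsection{Graphs without 9-cycles}

By Lemma~\ref{lengths}, faces of length $6,7,8$ have $t\le2$, $t\le1$ and $t=0$, respectively. There are no 9-faces. A \emph{link} is a plain edge with two poor ends. A \emph{free} edge is a plain edge with no poor end. On a long face, both edges next to a link are triangular. In place of R3 and R4 we use two other rules.

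\medskip
\noindent\textbf{R5.} An end of a link takes $\frac12$ from each of its long faces. Any other poor vertex takes $\frac14$ from each incident 6-face, $\frac34$ from each incident $7^+$-face, and $\frac12$ from an adjacent 2-vertex if there is one.

\medskip
By Lemma~\ref{onehex}, poor vertices now have non-negative charge. Let $\ch^*$ denote the charge at this stage. For a long face, let $\lambda$ and $\varphi$ be its numbers of links and of free edges. Let $\rho$ be its number of \emph{short} runs, that is, runs with at most two vertices.

\begin{claim}\label{spare}
Let $f$ be a long face.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\ell=6$, then $\ch^*(f)=(k-t-\lambda)/2$.
\item If $\ell\in\{7,8\}$, then $\ch^*(f)\ge\frac12$.
\item If $\ell\ge10$, then $\ch^*(f)\ge\varphi/2+\rho/4$.
\end{enumerate}
\end{claim}

\begin{proof}
A 6-face has $\ch^*(f)=p/4-n/4-\lambda/2$, and (a) follows from \eqref{basic}. In (b), we have $t\le1$ and $n\le2$, so
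\[
\ch^*(f)\ge1+\frac p4-\frac{3n}4=1+\frac{k-t-n}2\ge\frac12 .
\]

For (c), let $m=\ell-k-n$ be the number of small vertices of $f$ that are not poor. Counting the non-poor ends of plain edges of $f$ gives $p+2m=(n-2\lambda)+2\varphi$. Hence
\[
\ch^*(f)=\ell-6+\frac p4-\frac n2-\frac{n-2\lambda}4=\frac{\ell+k-12}2+\frac\varphi2\ge\frac{k-2}2+\frac\varphi2 .
\]
If $k\ge4$, then $(k-2)/2\ge k/4\ge\rho/4$. Otherwise $10\le\ell\le5k-2\rho$ gives $\rho\le2$ for $k=3$, and $\rho=0$ for $k=2$.
\end{proof}

Again call a long face \emph{bad} if its charge $\ch^*$ is negative. A 6-face has at most one link, since $t\le2$. So a bad face $h$ is a 6-face with $k=t=2$ and $\lambda=1$, and $\ch^*(h)=-\frac12$. Write
\[
h=uu'y'z'zy,
\]
where $uu'$ is the link, and let $uxy$ and $u'x'y'$ be the adjacent 3-faces. The edges $yz$, $zz'$ and $z'y'$ are plain, so $z$ and $z'$ are not poor. Let $g$ be the other face containing $uu'$. It contains the path $xuu'x'$. It is not a 6-face by Lemma~\ref{onehex}, and it has two triangular edges, so it is a $10^+$-face.

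\medskip
\noindent\textbf{R6.} A bad face containing a special vertex takes $\frac12$ from one such vertex. Any other bad face $h$ takes $\frac14$ for each end of its link. For the end $u$, the source is given by the first applicable case below. The end $u'$ is treated symmetrically.
\begin{enumerate}[label=(\arabic*)]
\item If $y$ is a $5^+$-vertex, the source is $y$.
\item If $x,y$ are big and $y'$ is poor, the source is $x'$ when $x'$ is poor, and $g$ otherwise.
\item In all other cases the source is $F(h,u)$.
\end{enumerate}

\begin{claim}
Every poor vertex finishes with non-negative charge.
\end{claim}

\begin{proof}
Suppose that $x'$ pays by R6(2). Then $u'x'y'$ is a triangle of small vertices with the small outer neighbor $u$. By (C3) its other outer neighbors are big, so $x'$ is not an end of a link. The long faces at $x'$ are $g$ and $F(h,u')$. The latter is a $7^+$-face, by Lemma~\ref{onehex} applied to $y'$. So $\ch^*(x')\ge\frac12$. The vertex $x'$ pays only once, as $h$ is the long face on the edge of its triangle opposite to it.
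\end{proof}

\begin{claim}\label{local}
Suppose that $F=F(h,u)$ pays by R6(3).
\begin{enumerate}[label={\rm(\alph*)}]
\item If $y$ is poor, then $F$ is a $7^+$-face. The run of $F$ containing $y$ is $\{y\}$, $\{y,z\}$ or $\{x,y\}$, and it contains no end of a link.
\item If $y$ is big, then $z$ is small, and the vertex $q$ from $(\ast)$ is big or has no small neighbor.
\end{enumerate}
\end{claim}

\begin{proof}
Recall that $h$ has no special vertex.

(a) The vertices $x,y,z$ are consecutive on $F$, which is a $7^+$-face by Lemma~\ref{onehex}. The edge $yz$ is not a link. If $x$ is poor, then by (C3) the outer neighbors of $uxy$ other than $u'$ are big, and the run is $\{x,y\}$. Suppose that $x$ is big. If $z$ is small, then its neighbors other than $y$ are big, since a small one would extend $u'uyz$ to (C1). So the run is $\{y\}$ or $\{y,z\}$.

(b) Here $y$ is a 4-vertex, and $(\ast)$ applies. Suppose first that $y'$ is big. As $k=2$ for $h$, both $z$ and $z'$ are small. If $q$ were small with a small neighbor $q'$, then the paths $yuu'$, $yzz'$ and $yqq'$ would form (C2). They meet only in $y$ and induce a tree, because $yz$, $yq$ and $uu'$ lie in no triangle and there are no 4- or 5-cycles.

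Now suppose that $y'$ is poor. Since R6(2) does not apply, $x$ is poor. Then $z'$ is big, or else $xuu'y'z'$ is (C1). So $z$ is small, as $k=2$. The triangle $uxy$ has the small outer neighbors $u'$ and $z$, and hence $q$ is big by (C4).
\end{proof}

\begin{claim}
Every long face finishes with non-negative charge.
\end{claim}

\begin{proof}
Each bad face receives $\frac12$. It remains to show that a face $F$ that pays under R6 pays at most $\ch^*(F)$ in total. In particular, such a face is not bad.

A triangular edge $xy$ of $F$ determines $u$, and an end of a link is on at most one 6-face. So $F$ pays by R6(3) at most once for each of its triangular edges. Only $10^+$-faces pay by R6(2).

\medskip
\noindent\textbf{Case 1.} $F$ is a 6-face.

Consider one of its payments. By Claim~\ref{local}(a), $y$ is big. Write $F=xyqw_1w_2w_3$. By Claim~\ref{local}(b), one of $q,w_1$ is big. One of $w_2,w_3,x$ is also big, since otherwise $w_2w_3xuu'$ is (C1). So $k\ge3$.

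Suppose that $F$ has a link. As $t\le2$, the link is next to $xy$, so it is $xw_3$. Then $uxy$ has degrees $3,3,4$ and the small outer neighbors $u',w_3,z$, which is (C4). So $\lambda=0$ and $\ch^*(F)\ge\frac12$ by Claim~\ref{spare}(a). This covers the at most two payments of $F$.

\medskip
\noindent\textbf{Case 2.} $F$ is a 7-face or an 8-face.

Then $F$ pays at most once, and Claim~\ref{spare}(b) applies.

\medskip
\noindent\textbf{Case 3.} $F$ is a $10^+$-face.

Assign each payment to a free edge or a short run of $F$, as follows.
\begin{enumerate}[label=(\roman*)]
\item A payment by R6(3) with $y$ big and $q$ not poor goes to the free edge $yq$.
\item A payment by R6(3) with $y$ big and $q$ poor goes to $\{q\}$, which is a run by Claim~\ref{local}(b).
\item A payment by R6(3) with $y$ poor goes to the run containing $y$.
\item A payment by R6(2) goes to $\{u,u'\}$, which is a run since $x$ and $x'$ are big.
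\end{enumerate}
A free edge is used at most once for each of its ends. We check that a run is used at most once.

A run of type (iv) consists of the ends of a link, while runs of types (ii) and (iii) contain no such vertex. The vertex of a run of type (ii) has no small neighbor, while in type (iii) the vertex $y$ is adjacent to $u$. So no run has two types.

Within each type, the run determines the payment. In (ii), $y$ is the other end of the plain edge at $q$. In (iii), $y$ is the only poor vertex of the run that lies on a 6-face, because the long faces at a poor $x$ are $F$ and $g$. In both types, $xy$ is the only triangular edge of $F$ at $y$. In (iv), the link determines $h$, and the condition that $y$ is big and $y'$ is poor determines the end.

So $F$ pays at most $\varphi/2+\rho/4$, and Claim~\ref{spare}(c) applies.
\end{proof}

This proves Theorem~\ref{struct} for $\PP_{4,5,9}$, and Theorem~\ref{main} follows.

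\section{Fractional coloring when the triangles are disjoint}\label{disjoint}

We remove one vertex from each triangle at random, and then make the rest bipartite. The second step uses a standard consequence of the theorem of Edmonds and Johnson \cite{EJ}, through the planar duality that underlies Hadlock's maximum cut algorithm \cite{Had}.

Let $T$ be a vertex set of even size in a connected multigraph. A \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those of $T$. A \emph{$T$-cut} is the set of edges leaving a vertex set $S$ with $|S\cap T|$ odd. The theorem says that, for edge costs $c\ge0$, the minimum cost of a $T$-join equals the minimum of $\sum_e c(e)x_e$ over all $x\ge0$ having sum at least $1$ on every $T$-cut.

\begin{lemma}\label{join}
Let $H$ be a planar graph with no $3$-cycle and no $5$-cycle, and let $c\ge0$ be edge costs. Then $H-J$ is bipartite for some $J\subseteq E(H)$ with $c(J)\le c(E(H))/7$.
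\end{lemma}

\begin{proof}
We may assume that $H$ is connected. In its dual, let $T$ be the set of faces of odd length. A $T$-cut corresponds to a subgraph of $H$ with all degrees even and an odd number of edges. This subgraph contains an odd cycle, so it has at least seven edges. Hence the constant vector $1/7$ is feasible, and some $T$-join $J$ has cost at most $c(E(H))/7$. The edges outside $J$ form a subgraph of the dual with all degrees even, and therefore form a cut of $H$.
\end{proof}

\begin{lemma}\label{euler}
If a graph in $\PP_{4,5}$ has $\nu$ vertices, $e$ edges, $\tau$ triangles and $\kappa$ components, then $4e-3\tau\le6(\nu-\kappa)$.
\end{lemma}

\begin{proof}
Both sides are additive over blocks, and the inequality holds for $K_1$, $K_2$ and $K_3$. In any other block, the $e-\nu+2$ faces are bounded by distinct cycles. So $2e\ge6(e-\nu+2)-3\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frac}]
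Let $w\ge0$ be weights on $V=V(G)$, and let $\alpha_w$ be the maximum weight of an independent set. By linear programming duality it suffices to prove $\alpha_w\ge\frac{4649}{16128}\,w(V)$. Give each edge $uv$ the cost $c(uv)=\min\{w(u),w(v)\}$.

Start with the spanning subgraph formed by the edges of all triangles. Examine the other edges in order of non-increasing cost, and add an edge if it joins two different components. Let $C$ be the resulting graph and let $N$ be the set of rejected edges. Every block of $C$ with an edge is a single edge or a triangle.

We first show that
\begin{equation}\label{cost}
\frac13\,c(E(G))+\frac{11}{96}\,c(N)\le\frac{727}{1152}\,w(V).
\end{equation}
For $\theta\ge0$ let $A=\{v:w(v)>\theta\}$, and let $\nu,e,\tau,\kappa$ be the parameters of $G[A]$. The edges of $G[A]$ are those of cost greater than $\theta$. When one of them is rejected, a shortest path between its ends in the current graph stays in $A$. Indeed, at that time a vertex outside $A$ is incident only with the edges of at most one triangle.

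So $C[A]$ has $\kappa$ components, and hence $\nu-\kappa+\tau$ edges. By Lemma~\ref{euler},
\[
e\le\frac{3\nu}2+\frac{3\tau}4,\qquad |N\cap E(G[A])|=e-(\nu-\kappa+\tau)\le\frac\nu2-\frac\tau4 .
\]
The triangles are disjoint, so $\tau\le\nu/3$. Therefore
\[
\frac e3+\frac{11}{96}\,|N\cap E(G[A])|\le\frac{107}{192}\,\nu+\frac{85}{384}\,\tau\le\frac{727}{1152}\,\nu .
\]
Integrating over $\theta$ gives \eqref{cost}.

Now take a uniformly random proper coloring $\psi:V\to\mathbb Z_3$ of $C$, and put $U=\{v:\psi(v)\ne0\}$. Each vertex is in $U$ with probability $2/3$. By the symmetry of the colors,
\[
\Pr(u,v\in U)=\tfrac13+\tfrac13\Pr(\psi(u)=\psi(v)).
\]
This equals $1/3$ if $uv\in E(C)$.

Let $uv\in N$, and let $d$ be the distance from $u$ to $v$ in $C$. The edge $uv$ is in no cycle of length at most $5$, so $d\ge5$. The edges of a shortest path lie in distinct blocks of $C$, so the differences of $\psi$ along it are independent and uniform on $\{1,-1\}$. Hence
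\[
\Pr(\psi(u)=\psi(v))=\tfrac13+\tfrac23\left(-\tfrac12\right)^d\le\tfrac{11}{32},
\qquad\text{and so}\qquad \Pr(u,v\in U)\le\tfrac13+\tfrac{11}{96}.
\]
By \eqref{cost}, the expected cost of $E(G[U])$ is at most $\frac{727}{1152}\,w(V)$.

Every triangle has a vertex of color $0$, so Lemma~\ref{join} applies to $G[U]$. Delete from $U$ an end of smaller weight of each edge in the resulting set $J$. What remains induces a bipartite graph of weight at least $w(U)-c(E(G[U]))/7$. Taking expectations,
\[
2\alpha_w\ge\left(\frac23-\frac{727}{8064}\right)w(V)=\frac{4649}{8064}\,w(V).\qedhere
\]
\end{proof}

\end{document}
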